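\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{{\mathcal R}}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\def\VV{{\mathcal V}}
\def\UU{{\mathcal U}}
\def\CC{{\mathcal C}}
\def\FF{{\mathbb F}}
\newcommand{\Drel}{\mathrel{\mathcal D}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The Finite Basis Problem for Distributive Skew Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite lattice and every finite band has a finite basis for its identities. This fails for skew lattices: a distributive, cancellative skew lattice of order $15$ lies in no finitely based, locally finite variety. The obstruction is found in the holonomy groups formed by the coset bijections between comparable $\DD$-classes. A variety of symmetric, distributive skew lattices is shown to be locally finite precisely when these groups are, and a finite cancellative, strictly categorical skew lattice is shown to be finitely based when they are nilpotent. If they are metabelian or supersolvable, nilpotence is also necessary.
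\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{finitely based} if all of its identities follow from finitely many of them. Lattices are well behaved in this respect. McKenzie \cite{Mc70} proved that every finite lattice is finitely based. For distributive lattices much more is true, since they form a locally finite variety with no proper nontrivial subvariety. Bands (idempotent semigroups) are equally well behaved. They too are locally finite, and by the work of Biryukov, Fennemore and Gerhard \cite{Bi70,Fe71,Ge70} every variety of bands is finitely based.

The two subjects meet in \emph{skew lattices}. Such an algebra carries two band operations, $\wedge$ and $\vee$, linked by
\begin{equation}\label{abs}
x\wedge(x\vee y)=x=(y\vee x)\wedge x \quad\text{and}\quad x\vee(x\wedge y)=x=(y\wedge x)\vee x .
\end{equation}
It is \emph{distributive} if
\begin{align}
x\wedge(y\vee z)\wedge x&=(x\wedge y\wedge x)\vee(x\wedge z\wedge x),\label{d1}\\
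x\vee(y\wedge z)\vee x&=(x\vee y\vee x)\wedge(x\vee z\vee x),\label{d2}
\end{align}
and \emph{symmetric} if two elements commute under $\wedge$ exactly when they commute under $\vee$. It is \emph{cancellative} if $y$ is determined by $x$ and the pair $x\wedge y$, $x\vee y$, and also by $x$ and the pair $y\wedge x$, $y\vee x$. Skew lattices of idempotents in rings have all three properties \cite{Le89,Le20}.

Much of the theory has consisted of finding finite bases for natural classes of skew lattices. This was done for cancellative skew lattices in \cite{CKLS}, for categorical and strictly categorical ones in \cite{Le93,KL}, and for linearly distributive ones by Kinyon, Leech and Pita Costa \cite{KLP}. Leech \cite{Le92} described the symmetric, distributive, normal skew lattices completely. He also showed that skew lattices, unlike bands, are not locally finite \cite{Le93}.

Does McKenzie's theorem extend to skew lattices, or at least to distributive ones? The answer is no, and in a strong sense. A finite algebra is \emph{inherently nonfinitely based} if it lies in no finitely based, locally finite variety. Then no finite algebra containing it is finitely based. Example \ref{fifteen} is \emph{an inherently nonfinitely based skew lattice of order $15$ that is distributive and cancellative and has just two $\DD$-classes}. To our knowledge no nonfinitely based finite skew lattice was known before.

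What decides the matter is a family of groups. In coordinatizing skew lattices with two $\DD$-classes, Leech \cite{Le93} used the group of permutations of a coset obtained by composing coset bijections (see also \cite[Section 2.4]{Le20}). We call it a \emph{holonomy group}. After reviewing background in Section \ref{sec:back}, we describe these groups in terms of coverings in Section \ref{sec:cover}. The main result of Section \ref{sec:infb} is that \emph{a finite skew lattice is inherently nonfinitely based if some holonomy group has a metabelian quotient that is not nilpotent} (Theorem \ref{infb}). The proof uses the Golod--Shafarevich theorem, passing from an algebra to a group as Golod did (see \cite{Er12}). Finite groups are themselves finitely based \cite{OP64}, but here a long product of permutations cannot be substituted for one variable. A similar feature lies behind the nonassociative rings of Polin \cite{Po76} and Isaev \cite{Is89}.

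The last two sections go in the opposite direction. In Section \ref{sec:lf} we show that \emph{a symmetric, distributive skew lattice is locally finite if its holonomy groups are} (Theorem \ref{lf}). In Section \ref{sec:fb} we show that \emph{a finite cancellative, strictly categorical skew lattice with nilpotent holonomy groups is finitely based} (Theorem \ref{fb}). Together the three theorems give exact criteria whenever the holonomy groups have nilpotent commutator subgroups (Corollary \ref{dich1} and Theorem \ref{dich2}). They also show that $15$ is the least possible order for a symmetric, distributive example.

\section{Background}\label{sec:back}

General references are \cite{Le89,Le20}. The \emph{natural partial order} and \emph{natural preorder} of a skew lattice $S$ are given by
\[
x\geq y \iff x\wedge y=y=y\wedge x \qquad\text{and}\qquad x\succeq y\iff y\wedge x\wedge y=y .
\]
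The equivalence $\DD$ induced by $\succeq$ is a congruence, and $S/\DD$ is a lattice, which is distributive if $S$ is. Comparable elements of one $\DD$-class are equal. We write $\dn x=\{y\mid y\leq x\}$ and $\up x=\{y\mid y\geq x\}$. A skew lattice with exactly two $\DD$-classes is \emph{primitive}.

A skew lattice is \emph{left-handed} if $x\wedge y\wedge x=x\wedge y$ and $x\vee y\vee x=y\vee x$. In that case
\begin{equation}\label{lh}
x\wedge y\leq x,\qquad y\leq x\vee y,\qquad\text{and}\qquad x\preceq y\ \Rightarrow\ x\wedge y=x,\ \ x\vee y=y .
\end{equation}
If it is also distributive, then $x\mapsto a\wedge x$ and $x\mapsto x\vee c$ are endomorphisms, with images $\dn a$ and $\up c$. The \emph{dual} of a left-handed skew lattice has meet $y\vee x$ and join $y\wedge x$. It is again left-handed, with the order reversed.

Reversing the arguments of both operations turns left-handed skew lattices into their \emph{right-handed} mirror images. Green's relations $\RR$ and $\LL$ are congruences, $S/\RR$ and $S/\LL$ are the maximal left- and right-handed images of $S$, and $S$ embeds in $S/\RR\times S/\LL$ \cite[Theorem 1.15]{Le89}. Thus most arguments need only be given in the left-handed case.

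A skew lattice is \emph{strictly categorical} if every interval $\up c\cap\dn a$, where $a>c$, is a sublattice. Equivalently, no such interval contains two $\DD$-related elements. These skew lattices form a variety containing all primitive skew lattices \cite[Section 4]{KL}. By \cite[Theorem 5.1]{KLP}, a strictly categorical skew lattice is cancellative if and only if it is symmetric and distributive. We denote the variety of cancellative, strictly categorical skew lattices by $\CC$. It contains all primitive skew lattices, since these are symmetric and have distributive lattice image.

A skew lattice is \emph{normal} if every $\dn x$ is a sublattice. We need the following theorem of Leech (\cite{Le92}; see \cite[Theorem 2.6.14]{Le20}). \emph{Every left-handed, symmetric, distributive, normal skew lattice embeds in a power of the left-handed primitive skew lattice $\mathbf 3_L$ with classes $\{1,2\}>\{0\}$.}

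Let $\VV(S)$ be the variety generated by $S$. Given a variety $\VV$, let $\VV^{(n)}$ be the variety defined by its identities in $n$ variables. An algebra lies in $\VV^{(n)}$ if and only if its $n$-generated subalgebras lie in $\VV$. If $S$ is finite, then $\VV(S)$ is locally finite, and each subvariety $\UU$ has $\UU^{(n)}$ finitely based \cite{Bi35}. Hence $S$ is finitely based if and only if $\VV(S)=\VV(S)^{(n)}$ for some $n$. It is inherently nonfinitely based if and only if no $\VV(S)^{(n)}$ is locally finite (see \cite{BMW}).

\begin{lemma}\label{hand}
If $n\geq3$ and $T\in\VV(S)^{(n)}$, then $T/\RR\in\VV(S/\RR)^{(n)}$, and likewise for $\LL$.
\end{lemma}

\begin{proof}
An $n$-generated subalgebra of $T/\RR$ is a left-handed image of some subalgebra $Y$ of a power of $S$, and hence an image of $Y/\RR$. Since $\RR$ is defined by equations, $Y/\RR$ embeds in the same power of $S/\RR$.
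\end{proof}

\begin{lemma}\label{force}
For left-handed skew lattices, the assertion that two terms agree whenever their variables satisfy a given list of relations $x_i\preceq x_j$ is equivalent to an identity in the same variables.
\end{lemma}

\begin{proof}
Close the list under transitivity. Replace each $x_i$ by $x_i\wedge x_j\wedge x_k\wedge\cdots$, where $x_j,x_k,\dots$ are the variables required to be $\succeq x_i$. The new values always satisfy the relations. By \eqref{lh}, values that already satisfied them are unchanged.
\end{proof}

\section{Coverings and Holonomy}\label{sec:cover}

A surjective homomorphism $\pi:T\to B$ of left-handed skew lattices is a \emph{covering} if, for every $x$, it maps $\dn x$ bijectively onto $\dn\pi(x)$ and $\up x$ bijectively onto $\up\pi(x)$. If $b$ and $b'$ are comparable, then each element over $b$ is comparable with exactly one element over $b'$. This gives a bijection between the two fibres, called \emph{transport}. For $b\geq b'\geq b''$, transport from $b$ to $b''$ is the composite of the two steps. A \emph{zigzag} is a finite sequence in which consecutive terms are comparable, and transport along a zigzag is defined by composition.

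By \eqref{lh}, $x\wedge y$ and $y\vee x$ are the transports of $x$ to $\pi(x)\wedge\pi(y)$ and $\pi(y)\vee\pi(x)$. In particular they depend on $y$ only through $\pi(y)$. Accordingly, define the \emph{leading variable} of a term as follows. A variable leads itself, and the leading variable of both $u\wedge v$ and $v\vee u$ is that of $u$. Within a single $\DD$-class, every term takes the value of its leading variable. Induction on terms gives:

\begin{lemma}\label{zig}
Let $t$ be a term with leading variable $x$, and let $\beta$ be an assignment of its variables in $B$. There is a zigzag $\zeta(t,\beta)$ from $\beta(x)$ to $t(\beta)$ with the following properties.
\begin{itemize}
\item[(i)] For every assignment $\alpha$ in a covering of $B$ that lies over $\beta$, the value $t(\alpha)$ is the transport of $\alpha(x)$ along $\zeta(t,\beta)$.
\item[(ii)] For every homomorphism $\rho$ defined on $B$, $\zeta(t,\rho\beta)=\rho\,\zeta(t,\beta)$.
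\end{itemize}
\end{lemma}

Suppose that $s$ and $t$ have the same leading variable and $s(\beta)=t(\beta)$. Going out along $\zeta(s,\beta)$ and back along $\zeta(t,\beta)$ gives a closed zigzag. Then $s$ and $t$ agree at all assignments over $\beta$ if and only if transport around this zigzag is trivial.

We next recall Leech's description of primitive skew lattices (\cite{Le93}; \cite[Section 2.4]{Le20}). For nonempty sets $I$ and $K$, the \emph{basic} algebra $I\sqcup K$ is the left-handed skew lattice with classes $I>K$ in which $i>k$ for all $i\in I$ and $k\in K$. Let $\varphi=(\varphi_{ik})$ be an $I\times K$ matrix of permutations of a nonempty set $X$. The skew lattice $P(\varphi)$ has classes $I\times X>K\times X$, with
\begin{equation}\label{prim}
(i,x)\wedge(k,y)=(k,\varphi_{ik}x)\quad\text{and}\quad (i,x)\vee(k,y)=(i,\varphi_{ik}^{-1}y).
\end{equation}
All other outcomes are given by \eqref{lh}. Every left-handed primitive skew lattice has this form. The projection $P(\varphi)\to I\sqcup K$ is a covering. Its fibres are the \emph{cosets}, and its transports are the \emph{coset bijections}.

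Fix $i_0\in I$ and $k_0\in K$. The \emph{holonomy group} of $P(\varphi)$ consists of the transports around closed zigzags at $i_0$. Up to isomorphism it does not depend on $i_0$. It is generated by the \emph{elementary loops}, the transports along $i_0,k_0,i,k,i_0$. If $a_0,c_0,a,c$ lie over $i_0,k_0,i,k$, this loop is
\begin{equation}\label{loop}
z\longmapsto a_0\vee\big((a\vee(z\wedge c_0))\wedge c\big),
\end{equation}
and its inverse is obtained by exchanging $c_0$ and $c$. After relabelling the cosets we may assume that $\varphi$ is \emph{normalized}, meaning that row $i_0$ and column $k_0$ consist of identity maps. The holonomy group is then generated by the entries of $\varphi$.

The \emph{holonomy groups of a skew lattice} $S$ are those of the primitive algebras $A\cup C$, where $A>C$ are $\DD$-classes of $S/\RR$ or of the mirror image of $S/\LL$. For left-handed skew lattices, passing to a subalgebra replaces these groups by quotients of subgroups, and passing to the dual does not change them.

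\begin{lemma}\label{law}
For each group word $w$ in $m$ letters there is an identity in $2m+2$ variables that holds in a left-handed skew lattice if and only if, in every primitive algebra $A\cup C$ and for every choice of $i_0$ and $k_0$, the word $w$ vanishes on all $m$-tuples of elementary loops.
\end{lemma}

\begin{proof}
Take variables $a_0\Drel a_1\Drel\cdots\Drel a_m$ and $c_0\Drel c_1\Drel\cdots\Drel c_m$ with $c_0\preceq a_0$. Substitute into $w$ the $m$ maps \eqref{loop} given by the pairs $a_j,c_j$, and assert that the result fixes $a_0$. This is automatic if $a_0\Drel c_0$. Otherwise it is the stated condition, because $a_0$ can vary over its coset without changing the loops. Now apply Lemma \ref{force}.
\end{proof}

\begin{lemma}\label{minor}
Let $\varphi$ be an $I\times K$ matrix with entries in $G\leq\Sym(X)$, where $|I|\geq2$. Given a family of maps $f_\omega:I'\to I$ for $\omega\in\Omega$, define an $I'\times K$ matrix over $G^\Omega$ by $\hat\varphi_{rk}(\omega)=\varphi_{f_\omega(r),k}$. If $\gamma$ is any permutation representation of a subgroup of $G^\Omega$ containing the entries of $\hat\varphi$, then $P(\gamma\hat\varphi)\in\VV(P(\varphi))$.
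\end{lemma}

\begin{proof}
Let $s\approx t$ hold in $P(\varphi)$. Since the upper class has at least two elements, $s$ and $t$ have the same leading variable. Since $I'\sqcup K$ embeds in a power of $I\sqcup K$, it satisfies $s\approx t$. Thus an assignment $\beta$ in $I'\sqcup K$ gives a closed zigzag. Transport around it is $\gamma(w)$, where $w$ is the corresponding product of entries of $\hat\varphi$ and their inverses.

Each $f_\omega$, extended by the identity on $K$, is a homomorphism $I'\sqcup K\to I\sqcup K$. By Lemma \ref{zig}, $w(\omega)$ is the transport in $P(\varphi)$ around the closed zigzag given by the assignment $f_\omega\beta$. This transport is trivial for every $\omega$, so $w=1$.
\end{proof}

The relevance of coverings to distributivity is the following.

\begin{lemma}\label{cover}
Let $T$ be left-handed and distributive, with top class $A$ and bottom class $C\neq A$. Fix $a\in A$ and $c\in C$. Then
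\[
\pi(x)=(x\vee c,\ a\wedge x)
\]
is a covering of its image $B\subseteq\up c\times\dn a$, and $B/\DD\cong T/\DD$. The top and bottom classes of $B$ form a basic algebra, and the fibres over their elements are the cosets of $A\cup C$.
\end{lemma}

\begin{proof}
The map $\pi$ is a homomorphism by distributivity, and both of its coordinates are $\DD$-related to $x$. If $\pi(y)\leq\pi(x)$, then $x\wedge y$ is an element of $\dn x$ over $\pi(y)$. If $y,y'\leq x$ have the same image, then
\[
y=x\wedge a\wedge y=x\wedge a\wedge y'=y' .
\]
The argument for $\up x$ is dual. For $x\in A$ we have $\pi(x)=(x\vee c,a)$, where $x\vee c$ is the element above $c$ in the coset of $x$. Dually, $\pi(y)=(c,a\wedge y)$ for $y\in C$. The remaining assertions follow.
\end{proof}

In this situation put $f^0=\pi(a)$ and $g^0=\pi(c)$. Let $\Phi$ be the free group on symbols $[f,g]$, with $f$ in the top class and $g$ in the bottom class of $B$. Let $\psi$ be the homomorphism from $\Phi$ onto the holonomy group of $A\cup C$ that sends $[f,g]$ to transport along $f^0,g^0,f,g,f^0$. An endomorphism $\rho$ of $B$ fixing $f^0$ and $g^0$ acts on $\Phi$ by $[f,g]\mapsto[\rho f,\rho g]$.

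\begin{lemma}\label{word}
For every closed zigzag $\zeta$ in $B$ there is $w\in\Phi$ such that, for every such $\rho$, transport around $\rho\zeta$ is conjugate to $\psi(\rho w)$ by a bijection of fibres.
\end{lemma}

\begin{proof}
Replace each step $b,b'$ of $\zeta$ by the two steps
\begin{equation}\label{push}
f^0\vee b\ >\ b''\wedge g^0\ <\ f^0\vee b',
\end{equation}
where $b''$ is the smaller of $b$ and $b'$. Since transports compose along chains, this only conjugates the transport around $\zeta$. Identify the fibre over each top element with that over $f^0$ by transport through $g^0$. A passage $f>g<f'$ then has transport $\psi([f',g]^{-1}[f,g])$. Let $w$ be the product of these words. The whole construction commutes with $\rho$.
\end{proof}

\section{Inherently Nonfinitely Based Skew Lattices}\label{sec:infb}

We use the Golod--Shafarevich theorem in the following form (see \cite{Er12}). \emph{An associative algebra over a field with $d\geq1$ generators and at most $d^2/4$ homogeneous quadratic relations is infinite dimensional.} We also need a standard fact about groups.

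\begin{lemma}\label{affine}
Let $G$ be a finite group with $G/G''$ not nilpotent. Then some quotient $\bar G$ of $G$ is a group of affine maps $z\mapsto\chi z+b$ of a finite field $\FF$, containing all translations and some map with $\chi\neq1$.
\end{lemma}

\begin{proof}
Let $\bar G$ be a non-nilpotent metabelian quotient of least order. Its proper quotients are nilpotent. Hence it has trivial Frattini subgroup and a unique minimal normal subgroup $V$. Some maximal subgroup $H$ complements the elementary abelian group $V$. The centralizer of $V$ in $H$ is normal in $\bar G$, and so trivial. Thus $V$ is its own centralizer. As $\bar G'$ is abelian and contains $V$, it equals $V$. So $H$ is a nontrivial abelian group acting faithfully and irreducibly on $V$. By Schur's lemma, $V$ is the additive group of a field on which $H$ acts by multiplications.
\end{proof}

\begin{theorem}\label{infb}
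If a finite skew lattice has a holonomy group $G$ such that $G/G''$ is not nilpotent, then it is inherently nonfinitely based.
\end{theorem}

\begin{proof}
Up to mirror image, the variety generated contains a finite $P(\varphi)$ with $\varphi$ normalized and with entries generating $G$. It suffices to treat $\VV=\VV(P(\varphi))$. Take $\bar G$ and $\FF$ from Lemma \ref{affine}. Some entry $\varphi_{i_1k_1}$ has an image in $\bar G$ that is not a translation. Moving the origin to its fixed point, we may assume that this image is $z\mapsto\chi z$, with $\chi\neq1$. Given $n$, we construct a member of $\VV^{(n)}$ that is not locally finite. The construction has four steps.

\smallskip
1) \emph{An infinite dimensional algebra.} Choose $N\geq n$ so large that
\begin{equation}\label{count}
\binom Nn4^n3^N\leq4^{N-1}.
\end{equation}
Let $\Omega=\{0,1\}^N$, and let $M$ be the space of functions $\Omega\to\FF$, of dimension $d=2^N$. Let $H$ be the group of functions
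\[
\eta(\omega)=e_0\,e_1^{\omega_1}\cdots e_N^{\omega_N}\qquad(e_0,\dots,e_N\in\FF^\times),
\]
acting on $M$ by pointwise multiplication. For each $n$-element set $E\subseteq\{1,\dots,N\}$, let $M_E$ and $H_E$ consist of the members of $M$ and $H$ that depend only on the coordinates in $E$.

Let $R\subseteq M\otimes M$ be the span of all $\eta m\otimes\eta m'$, where $\eta\in H$ and $m,m'$ lie in a common $M_E$. As a function on $\Omega\times\Omega$, such a tensor is
\[
(\omega,\omega')\longmapsto \eta(\omega)\eta(\omega')\cdot m(\omega)m'(\omega').
\]
The first factor depends only on $\omega+\omega'\in\{0,1,2\}^N$. For fixed $E$, the second lies in a space of dimension $4^n$. Hence $\dim R\leq d^2/4$ by \eqref{count}. The quotient $\mathcal A$ of the unital tensor algebra of $M$ by the ideal generated by $R$ is therefore infinite dimensional.

\smallskip
2) \emph{A group.} Since $R$ is $H$-invariant, $H$ acts on $\mathcal A$ by automorphisms. Put $\Gamma=\mathcal A^\times\rtimes H$. For $m,m'\in M_E$ we have $(1+m)(1+m')=1+m+m'$ in $\mathcal A$. Thus the single formula
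\[
\gamma(m,\eta)=(1+m,\eta)
\]
defines, for every $E$, a homomorphism $M_E\rtimes H_E\to\Gamma$. We view $(m,\eta)$ as the family of affine maps $z\mapsto\eta(\omega)z+m(\omega)$, indexed by $\omega\in\Omega$.

\smallskip
3) \emph{A member of $\VV^{(n)}$.} Adjoin new rows $r_1,\dots,r_N$ to $I$ to obtain $I'$. Let $f_\omega:I'\to I$ be the identity on $I$, and let it send $r_j$ to $i_0$ if $\omega_j=0$ and to $i_1$ if $\omega_j=1$. Form $\hat\varphi$ as in Lemma \ref{minor}, and let $\bar\varphi$ be its image over $\bar G^\Omega$.

The entries of $\bar\varphi$ in the old rows are constant, and those in row $r_j$ depend only on $\omega_j$. So the entries in the rows $I_E=I\cup\{r_j\mid j\in E\}$ lie in $M_E\rtimes H_E$. Hence we may apply $\gamma$ to every entry. Put $Q=P(\gamma\bar\varphi)$, where $\Gamma$ acts on itself by left multiplication.

Any $n$ elements of $Q$ lie in a subalgebra $(I_E\sqcup K)\times\Gamma$. This subalgebra belongs to $\VV$ by Lemma \ref{minor}, because $\gamma$ is a homomorphism on $M_E\rtimes H_E$. Thus $Q\in\VV^{(n)}$.

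\smallskip
4) \emph{$Q$ is not locally finite.} The matrix $\gamma\bar\varphi$ is normalized, so its entries generate the holonomy group $\Gamma_0$ of $Q$. The old rows generate the image of $\bar G$, which contains the translation $z\mapsto z+1$. So $(1+\mathbf 1,1)\in\Gamma_0$, where $\mathbf 1\in M$ is the constant function. The entry in position $(r_j,k_1)$ is $(1,\eta_j)$, where $\eta_j(\omega)=\chi^{\omega_j}$. Conjugating, we find that $\Gamma_0$ contains $(1+\eta_Z,1)$ for every $Z\subseteq\{1,\dots,N\}$, where $\eta_Z=\prod_{j\in Z}\eta_j\in M$.

Since $\chi\neq1$, the $2^N$ functions $\eta_Z$ form a basis of $M$. The linear span of the group generated by the units $1+\eta_Z$ is thus a subalgebra containing $1$ and $M$, and so it is all of $\mathcal A$. Hence $\Gamma_0$ is infinite. Now choose one element from each of the finitely many cosets of $Q$. By \eqref{loop}, the subalgebra they generate contains an orbit of $\Gamma_0$. As $\Gamma_0$ acts freely, this subalgebra is infinite.
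\end{proof}

\begin{example}\label{fifteen}
Let $I$ have three elements, let $K$ have two, and let $X=\mathbb Z/3\mathbb Z$. Put
\[
\varphi=\begin{pmatrix}\mathrm{id}&\mathrm{id}\\ \mathrm{id}&x\mapsto-x\\ \mathrm{id}&x\mapsto x+1\end{pmatrix}.
\]
Then $P(\varphi)$ has nine elements in its upper class and six in its lower class. Being primitive, it is distributive, symmetric, cancellative and strictly categorical. Its holonomy group is the symmetric group $S_3$, so it is inherently nonfinitely based.
\end{example}

\section{Local Finiteness}\label{sec:lf}

The algebra $Q$ above fails to be locally finite because its holonomy group does. For symmetric, distributive skew lattices nothing else can go wrong.

\begin{theorem}\label{lf}
A symmetric, distributive skew lattice whose holonomy groups are locally finite is itself locally finite.
\end{theorem}

\begin{proof}
We may assume that the skew lattice is left-handed. Since the hypotheses pass to subalgebras, it is enough to show that a finitely generated $T$ satisfying them is finite. The lattice $T/\DD$ is finitely generated and distributive, and so finite. We use induction on its size. If there is just one class, every nonempty subset is a subalgebra and $T$ is finite. Assume that there are at least two classes.

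\smallskip
1) \emph{Suppose that the bottom class is a singleton $\{0\}$.} Let $Y$ be a finite generating set containing $0$. Let $p$ be an atom of $T/\DD$, choose $e$ in the class $p$, and put $F=\{x\mid x\succeq e\}$. We claim that $F$ equals the subalgebra $F'$ generated by the finite set $(Y\cap F)\cup(Y\vee e)$. Note that $F'\subseteq F$. Note also that $F'$ contains $T\vee e$, and in particular $e$, because $x\mapsto x\vee e$ is an endomorphism.

It suffices to show that $F'\cup(T\setminus F)$ is a subalgebra, since it contains $Y$. As $T/\DD$ is distributive, $T\setminus F$ is closed under joins. It is also closed under meets with arbitrary elements. So it remains to consider the two joins of $x\in F'$ and $y\notin F$. Since $e\preceq x$,
\[
y\vee x=(y\vee e)\vee x\in F'.
\]
For the other join put $e'=x\wedge e\in F'$. Then $e'\leq x$ and $e'\Drel e$. Both meets of $e'$ and $y$ equal $0$, so $e'\vee y=y\vee e'$ by symmetry. Hence
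\[
x\vee y=x\vee e'\vee y=x\vee y\vee e'=x\vee(y\vee e)\vee e'\in F'.
\]
This proves the claim. As $F$ has fewer classes than $T$, it is finite by induction. Every nonzero element lies in such an $F$ for some atom $p$, so $T$ is finite. Dually, $T$ is finite if its top class is a singleton.

\smallskip
2) \emph{The general case.} Use the notation of Lemma \ref{cover}. The subalgebras $\up c$ and $\dn a$ are homomorphic images of $T$, so they are finitely generated. They have the same number of classes as $T$, and step 1 applies to both. Hence $B$ is finite. The holonomy group $G$ of $A\cup C$ is then finitely generated, and so finite.

By \eqref{lh}, every element of $T$ is joined by a zigzag to one of the finitely many generators. By Lemma \ref{word}, two elements over $f^0$ that are joined by a zigzag lie in the same $G$-orbit. (For a zigzag that starts at $f^0$, the conjugating bijection there is the identity.) So the fibre over $f^0$ is a finite union of finite orbits. Every element of $B$ is joined to $f^0$ by a zigzag, so all fibres are finite, and $T$ is finite.
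\end{proof}

\begin{corollary}
A variety of symmetric, distributive skew lattices is locally finite if and only if all holonomy groups of its members are locally finite.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{lf}. For the other, suppose that the variety contains $P(\varphi)$, with $\varphi$ normalized, and that finitely many entries generate an infinite group. By Lemma \ref{minor} we may let the holonomy group act on itself. Finitely many elements then generate an infinite subalgebra, by \eqref{loop}.
\end{proof}

\begin{corollary}\label{nilp}
Let $S$ be finite, symmetric and distributive, with all holonomy groups nilpotent of class at most $\kappa$, where $\kappa\geq1$. If $n\geq2\kappa+4$, then $\VV(S)^{(n)}$ is locally finite, and the holonomy groups of its members are nilpotent of class at most $\kappa$.
\end{corollary}

\begin{proof}
By Lemma \ref{hand} we may assume that $S$ is left-handed. Let $e$ be a common exponent of its holonomy groups. Apply Lemma \ref{law} to $z^e$ and to the left-normed commutator of weight $\kappa+1$. The resulting identities, along with symmetry and distributivity, hold in $\VV(S)^{(n)}$. So each holonomy group there has generators of finite order on which all these commutators vanish. Such a group is nilpotent of class at most $\kappa$ and locally finite. Now apply Theorem \ref{lf}.
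\end{proof}

By P.~Hall's criterion \cite{Ha58}, if $G'$ and $G/G''$ are nilpotent, then so is $G$. Theorem \ref{infb} and Corollary \ref{nilp} therefore give the first exact criterion. Its hypothesis on the groups holds whenever they are metabelian or supersolvable.

\begin{corollary}\label{dich1}
Let $S$ be a finite symmetric, distributive skew lattice whose holonomy groups have nilpotent commutator subgroups. Then $S$ is inherently nonfinitely based if and only if some holonomy group is not nilpotent.
\end{corollary}

Skew lattices in rings fall on the good side. Here $x\wedge y=xy$ and $x\vee y=x+y+yx-xyx-yxy$. That their coset bijections are translations goes back to Leech's coordinatization (see \cite[Section 2.4]{Le20}).

\begin{corollary}\label{ring}
A skew lattice in a ring has abelian holonomy groups. Hence no finite skew lattice in a ring is inherently nonfinitely based.
\end{corollary}

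\begin{proof}
Given classes $A>C$, choose $a_1>c_1$ in them. The $\LL$-classes of $a_1$ and $c_1$ form a copy of $(A\cup C)/\RR$ inside the ring, on which $x\vee y=x+y-xy$. In this copy, let $z$ and $z'$ lie in the coset of an upper element $a$, and let $c$ be a lower element. Then $z=a\vee zc=a+zc-ac$, and likewise for $z'$. So $z-z'=zc-z'c$. Thus coset bijections preserve differences, and the holonomy group consists of translations. The argument for $(A\cup C)/\LL$ is the same.
\end{proof}

Every group $G$ is a holonomy group. Indeed, let $P_G$ have rows indexed by $G$ and two columns, with row $g$ equal to $(1,g)$ and with $G$ acting on itself. Given a variety of groups, the left-handed, symmetric, distributive skew lattices whose holonomy groups belong to it form a variety. (Apply Lemma \ref{law} to each of its laws.) The algebras $P_G$ show that this assignment is an order embedding. By Ol'shanskii's theorem \cite{Ol70}, \emph{there are continuum many varieties of symmetric, distributive skew lattices}.

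\section{From Nilpotent Holonomy to Finite Bases}\label{sec:fb}

Within the variety $\CC$, Corollary \ref{nilp} can be strengthened to a finite basis theorem. We first identify the algebra $B$ of Lemma \ref{cover}.

Let $J$ be a finite poset, and for each $p\in J$ let $U_p\sqcup W_p$ be a basic algebra. The elements of these algebras, taken to be disjoint, are called \emph{labels}. For $y\in\prod_p(U_p\sqcup W_p)$ put $\supp y=\{p\mid y_p\in U_p\}$. The elements whose support is a down-set of $J$ form a subalgebra $B(J;U,W)$. Its $\DD$-classes are determined by supports.

Labels can be exchanged by means of terms. Put $\mu(x,y,z)=x\vee(y\wedge z)$ and $\mu'(x,y,z)=(z\vee y)\wedge x$. Given
\[
g\Drel g^0\preceq z^-\preceq z^+\preceq f\Drel f^0,
\]
define
\begin{equation}\label{mix}
\sigma(f)=\mu\big(\mu(f,f^0,z^+),f,z^-\big)\quad\text{and}\quad
\sigma'(g)=\mu'\big(\mu'(g,g^0,z^-),g,z^+\big).
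\end{equation}
In a basic algebra, with $x\Drel y\succeq z$, the value $\mu(x,y,z)$ is $y$ if $z\Drel x$, and is $x$ otherwise. The same holds for $\mu'$ when $x\Drel y\preceq z$. Hence in $B(J;U,W)$, \emph{$\sigma(f)$ and $\sigma'(g)$ arise from $f$ and $g$ by substituting the labels of $f^0$ and $g^0$ at the points of $\supp z^+\setminus\supp z^-$.}

\begin{lemma}\label{struct}
Let $T\in\CC$ be finite and left-handed, with at least two classes. Then the algebra $B$ of Lemma \ref{cover} has the form $B(J;U,W)$, where $J$ is the poset of join-irreducible elements of $T/\DD$.
\end{lemma}

\begin{proof}
Identify $T/\DD$ with the lattice of down-sets of $J$. Since $T$ is strictly categorical, $\up c$ and the dual of $\dn a$ are normal. By Leech's theorem, $B$ embeds in a product of basic algebras, each coordinate factoring through $\up c$ or $\dn a$. Each of these two algebras has an element comparable with all others. So a coordinate whose values lie in one class is constant, and we discard it.

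Every other coordinate induces a homomorphism of $T/\DD$ onto the two-element lattice. It thus belongs to a point $p\in J$, in that it takes upper values on exactly those classes that contain $p$. Every $p$ occurs, since some coordinate must separate a comparable pair of elements from the classes $\dn p$ and $\dn p\setminus\{p\}$. The image of $B$ under all the coordinates belonging to $p$ is a basic algebra $U_p\sqcup W_p$. Thus $B\subseteq B(J;U,W)$, and every label and every down-set occurs in $B$.

Every label in $U_p$ occurs in a top element of $B$, as we see by joining on the left with a top element. Using \eqref{mix} with $\supp z^+=\dn p$ and $\supp z^-=\dn p\setminus\{p\}$, we can change the label of a top element at $p$ at will. So $B$ contains all top elements of $B(J;U,W)$, and dually all bottom elements. Finally, given $y\in B(J;U,W)$, choose a top element $f\geq y$, a bottom element $g\leq y$, and $z\in B$ with the same support as $y$. Then $y=(f\wedge z)\vee g\in B$.
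\end{proof}

Call the labels of $f^0=\pi(a)$ and $g^0=\pi(c)$ \emph{standard}, and all others \emph{nonstandard}. For a set $\Lambda$ of nonstandard labels, let $\theta_\Lambda$ be the endomorphism of $B$ that replaces every nonstandard label outside $\Lambda$ by the standard label of the same set $U_p$ or $W_p$. These maps fix $f^0$ and $g^0$, and $\theta_\Lambda\theta_{\Lambda'}=\theta_{\Lambda\cap\Lambda'}$. Put $B_\Lambda=\theta_\Lambda(B)$ and $T_\Lambda=\pi^{-1}(B_\Lambda)$. Although $T_\Lambda$ may have many classes, its identities are detected by few elements when $\Lambda$ is small.

\begin{lemma}\label{few}
Let $s$ and $t$ have the same leading variable, and let $|\Lambda|\leq m$. If $s\approx t$ holds in $T/\DD$ and in all $(3^m+1)$-generated subalgebras of $T$, then it holds in $T_\Lambda$.
\end{lemma}

\begin{proof}
Let $J'$ be the set of points carrying a label from $\Lambda$. For $x\in T_\Lambda$, let $r(x)$ be the restriction of $\pi(x)$ to $J'$. Then $r$ is a homomorphism with at most $3^m$ values, since $2+k\leq3^k$ for $k\geq1$.

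Suppose that $r(x_1)=r(x_2)$. Then $\pi(x_1)$ and $\pi(x_2)$ have the same top upper bounds and the same bottom lower bounds in $B_\Lambda$. If $x_1$ and $x_2$ have a common top upper bound in $T_\Lambda$, the covering property shows that they have the same bottom lower bounds. Dually, a common bottom lower bound forces them to have the same top upper bounds. Write $x_1\equiv x_2$ if $r(x_1)=r(x_2)$ and these equivalent conditions hold. This is an equivalence relation, and by \eqref{lh},
\begin{equation}\label{equiv}
x_1\equiv x_2,\ \ r(y_1)=r(y_2)\quad\Longrightarrow\quad x_1\wedge y_1\equiv x_2\wedge y_2,\ \ y_1\vee x_1\equiv y_2\vee x_2 .
\end{equation}
Moreover, if $x_1\equiv x_2$ and $x_1\Drel x_2$, then $x_1$ and $x_2$ lie in one fibre and below one element, so they are equal.

Choose a representative for each value of $r$. Given an assignment $\alpha$ in $T_\Lambda$, form $\alpha'$ by keeping the value of the leading variable and replacing all other values by their representatives. Then $\alpha'$ takes at most $3^m+1$ values. Using \eqref{equiv} inductively, we get $s(\alpha)\equiv s(\alpha')=t(\alpha')\equiv t(\alpha)$. Since also $s(\alpha)\Drel t(\alpha)$, the two are equal.
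\end{proof}

To pass from $T_\Lambda$ to $T$ we adapt the classical method of deleting variables in nilpotent groups, due to G.~Higman (see \cite[Chapter 3]{Ne67}). Let $\rho_1,\dots,\rho_l$ be commuting idempotent endomorphisms of a group $\Gamma$, and put $\delta_j(w)=w\,\rho_j(w)^{-1}$. For $Y\subseteq\{1,\dots,l\}$, let $\varepsilon_Y$ be the composite of the $\rho_j$ with $j\notin Y$. Let $\delta_Y$ be the composite of the $\delta_j$ with $j\in Y$, the smallest index acting first.

\begin{lemma}\label{higman}
Let $w\in\Gamma$.
\begin{itemize}
\item[(i)] The element $w$ is a product of the elements $\delta_Y\varepsilon_Yw$. Each $\delta_Y\varepsilon_Yw$ is killed by $\rho_j$ for all $j\in Y$, and lies in the subgroup generated by the $\varepsilon_{Y'}w$ with $Y'\subseteq Y$.
\item[(ii)] Suppose that $\Gamma$ is nilpotent of class at most $\kappa$, and is generated by elements each of which is fixed by all but at most $d$ of the $\rho_j$. Then $w$ lies in the subgroup generated by the $\varepsilon_Yw$ with $|Y|\leq\kappa d$.
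\end{itemize}
\end{lemma}

\begin{proof}
Each $\rho_i$ commutes with each $\delta_j$, and $\rho_j\delta_j$ is trivial. Expanding repeatedly by $v=\delta_j(v)\rho_j(v)$, for $j=1,\dots,l$, gives (i).

For (ii) it suffices to show that $v=\delta_Y\varepsilon_Yw$ is trivial when $|Y|>\kappa d$. Suppose that $v$ lies in the term $\Gamma_k$ of the lower central series, where $k\leq\kappa$. The abelian group $\Gamma_k/\Gamma_{k+1}$ is generated by commutators of weight $k$ in the generators. Each of these is fixed by some $\rho_j$ with $j\in Y$. So $\prod_{j\in Y}(1-\rho_j)$ is zero on this group. But it fixes the image of $v$. Hence $v\in\Gamma_{k+1}$, and by induction $v=1$.
\end{proof}

\begin{theorem}\label{fb}
Let $S$ be a finite cancellative, strictly categorical skew lattice with nilpotent holonomy groups. Then $S$ is finitely based. More precisely, let $h\geq1$ bound the height of $S/\DD$, and let $\kappa\geq1$ bound the nilpotency classes. Then every subvariety of $\VV(S)$ is defined by identities in $n=9^{h\kappa}+1$ variables. In particular, there are only finitely many subvarieties.
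\end{theorem}

\begin{proof}
The main task is to prove the following for left-handed $S$.
\begin{itemize}
\item[($*$)] \emph{If $T\in\VV(S)^{(n)}$, then every identity $s\approx t$ that holds in all $n$-generated subalgebras of $T$ holds in $T$.}
\end{itemize}
Put $m=2h\kappa$, so that $n=3^m+1$. Note that $n\geq2\kappa+4$ and $n\geq 2h+6$. We may assume that $T$ is finitely generated. By Corollary \ref{nilp}, $T$ is finite and its holonomy groups have class at most $\kappa$. It is left-handed and lies in $\CC$, since these properties can be tested on four elements.

If $T$ has two comparable distinct elements, then $s\approx t$ holds in the two-element lattice. So in any case it holds in the distributive lattice $T/\DD$. If $s$ and $t$ have different leading variables, then no class of $T$ has two elements, and we are done. If they have the same leading variable and $T$ has one class, we are also done. So assume that they have the same leading variable and that $T$ has at least two classes. Let $\pi:T\to B=B(J;U,W)$ be as in Lemma \ref{struct}, and let $\psi$ and $\Phi$ be as in Lemma \ref{word}. We proceed in three steps.

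\smallskip
1) \emph{An identity supplied by the height of $S/\DD$.} List $J$ in a linear order that extends its partial order. For $p\in J$, let $\rho_p$ be the endomorphism of $B$ that makes the label at $p$ standard. It acts on $\Phi$, and $\delta_p$ is defined as above. We claim that whenever $p_1,\dots,p_{h+1}$ are distinct and listed in order,
\begin{equation}\label{diff}
\psi\big(\delta_{p_{h+1}}\cdots\delta_{p_1}[f,g]\big)=1\qquad\text{for all symbols }[f,g].
\end{equation}

Take the free group on letters $e_Z$, for $Z\subseteq\{1,\dots,h+1\}$, with endomorphisms $\rho_j:e_Z\mapsto e_{Z\cup\{j\}}$. The word $\Delta=\delta_{h+1}\cdots\delta_1e_\emptyset$ is killed by every $\rho_j$. Now consider $2h+6$ variables subject to
\[
g\Drel g^0\preceq z_1^-\preceq z_1^+\preceq\cdots\preceq z_{h+1}^-\preceq z_{h+1}^+\preceq f\Drel f^0 .
\]
Let $\sigma_j$ and $\sigma_j'$ be the terms \eqref{mix} formed with $z_j^-$ and $z_j^+$. Obtain $f_Z$ and $g_Z$ from $f$ and $g$ by applying $\sigma_j$ and $\sigma'_j$ for all $j\in Z$. In $\Delta$, substitute for $e_Z$ the loop \eqref{loop} with $(a_0,c_0,a,c)=(f^0,g^0,f_Z,g_Z)$. We assert that in $S$ the resulting map fixes $f^0$.

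This is trivial if $f\Drel g$. Otherwise Lemma \ref{struct} applies to $S$, and the loops depend only on the images of their parameters under the covering map of $S$. Since $S/\DD$ has height at most $h$, we have $z_j^-\Drel z_j^+$ for some $j$. Then $\sigma_j$ and $\sigma_j'$ change no labels, so $e_Z$ and $e_{Z\cup\{j\}}$ receive the same loop for all $Z$. Hence $\Delta$ has the same value as $\rho_j\Delta=1$, which proves the assertion.

By Lemma \ref{force} the assertion is an identity in $2h+6$ variables, so it holds in $T$. In $T$, choose $z_j^-$ and $z_j^+$ over elements whose supports are the initial segments of $J$ ending just before $p_j$ and at $p_j$. Let the other four variables range over the fibres of the elements of $B$ with the same names. Then $\sigma_j$ and $\sigma_j'$ induce $\rho_{p_j}$, and \eqref{diff} follows.

\smallskip
2) \emph{A nilpotent group.} Let
\[
\Theta=\{v\in\Phi\mid\psi(\theta_\Lambda v)=1\text{ for all }\Lambda\}\qquad\text{and}\qquad\Gamma=\Phi/\Theta .
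\]
The group $\Gamma$ embeds in a power of a holonomy group of $T$, so it is nilpotent of class at most $\kappa$. All the maps $\theta_\Lambda$, including the $\rho_p$, induce endomorphisms of $\Gamma$.

Each $\theta_\Lambda$ commutes with the $\delta_p$ and sends symbols to symbols. So by \eqref{diff}, the elements $\delta_{p_{h+1}}\cdots\delta_{p_1}[f,g]$ are trivial in $\Gamma$. Apply Lemma \ref{higman}(i) to the $\rho_p$ and a symbol $[f,g]$. All factors with $|Y|>h$ vanish. Thus $\Gamma$ is generated by symbols having nonstandard labels at no more than $h$ points, and so involving at most $2h$ nonstandard labels.

Now apply Lemma \ref{higman}(ii), with $d=2h$, to the endomorphisms that reset a single nonstandard label. It follows that \emph{every $w\in\Gamma$ lies in the subgroup generated by the elements $\theta_\Lambda w$ with $|\Lambda|\leq m$.}

\smallskip
3) \emph{Conclusion of $(*)$.} By Lemma \ref{few}, $s\approx t$ holds in $T_\Lambda$, and so in $B_\Lambda$, whenever $|\Lambda|\leq m$. Any two distinct elements of $B$ are kept distinct by some $\theta_\Lambda$ with $|\Lambda|\leq2$. So $s\approx t$ holds in $B$.

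An assignment $\beta$ in $B$ therefore gives a closed zigzag $\zeta$. Let $w\in\Phi$ be its word from Lemma \ref{word}. The assignment $\theta_\Lambda\beta$ gives the zigzag $\theta_\Lambda\zeta$. For $|\Lambda|\leq m$, transport around this zigzag is trivial, because $s\approx t$ holds in $T_\Lambda$. Thus $\psi(\theta_\Lambda w)=1$ for all such $\Lambda$. The same holds for their subsets, so $\theta_\Lambda w\in\Theta$. By step 2, $w\in\Theta$, and in particular $\psi(w)=1$. So $s$ and $t$ agree at all assignments over $\beta$. This proves $(*)$.

\smallskip
Finally, let $S$ be as in the theorem, let $\UU$ be a subvariety of $\VV(S)$, and let $T\in\UU^{(n)}$. By Lemma \ref{hand}, $T/\RR\in\VV(S/\RR)^{(n)}$. The $n$-generated subalgebras of $T/\RR$ lie in $\UU$, so $T/\RR\in\UU$ by $(*)$. Likewise $T/\LL\in\UU$, and hence $T\in\UU$. Thus $\UU=\UU^{(n)}$, which is finitely based. It is determined by a congruence on the finite free algebra of rank $n$ in $\VV(S)$, so there are only finitely many such $\UU$.
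\end{proof}

In particular, by Corollary \ref{ring}, every finite strictly categorical skew lattice in a ring is finitely based. Combining the theorem with Section \ref{sec:infb} gives the second exact criterion.

\begin{theorem}\label{dich2}
Let $S$ be a finite cancellative, strictly categorical skew lattice. Suppose either that its holonomy groups have nilpotent commutator subgroups, or that $|S|\leq24$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is finitely based.
\item[(ii)] $S$ is not inherently nonfinitely based.
\item[(iii)] All holonomy groups of $S$ are nilpotent.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem \ref{fb}. Under the first hypothesis, (ii) implies (iii) by Corollary \ref{dich1}.

For the second, suppose that $P(\varphi)$ has a non-nilpotent holonomy group $G$. This group has $(|I|-1)(|K|-1)$ generators and is not cyclic, so $|I|+|K|\geq5$. If $P(\varphi)$ has at most $24$ elements, then $|X|\leq4$, so $G$ is $S_3$, $A_4$ or $S_4$. In each case $G/G''$ is not nilpotent, and Theorem \ref{infb} applies.
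\end{proof}

The same count shows that a non-nilpotent holonomy group requires at least five cosets, each with at least three elements. So Example \ref{fifteen} is as small as possible in two senses. \emph{No smaller symmetric, distributive skew lattice is inherently nonfinitely based, and every smaller member of $\CC$ is finitely based.} Moreover, no larger class of groups can replace the nilpotent ones in Theorem \ref{fb}.

\begin{corollary}
A finite group $G$ is nilpotent if and only if every finite left-handed primitive skew lattice with holonomy group $G$ is finitely based.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{fb}. If $G$ is not nilpotent, let $H$ be a minimal non-nilpotent subgroup. By Schmidt's theorem \cite[9.1.9]{Ro96}, $H$ is an extension of a $p$-group by a cyclic group. So $H'$ is nilpotent, and by Hall's criterion $H/H''$ is not. The rows indexed by $H$ give a subalgebra of $P_G$ with holonomy group $H$. By Theorem \ref{infb}, this subalgebra is inherently nonfinitely based, and hence so is $P_G$.
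\end{proof}

Two cases are not settled by these results. One is that of a non-nilpotent holonomy group $G$ with $G/G''$ nilpotent, such as a nonabelian simple group, when Theorem \ref{infb} applies to no subalgebra. The other is that of a finite symmetric, distributive skew lattice with nilpotent holonomy groups that is not strictly categorical. By Corollary \ref{nilp} it lies in a finitely based, locally finite variety, but we do not know whether it must itself be finitely based.

\end{document}
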